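\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bF}{\mathbf F}
\newcommand{\bK}{\mathbf K}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bR}{\mathbf R}
\newcommand{\calL}{\mathcal L}
\newcommand{\calO}{\mathcal O}
\newcommand{\HH}{{\mathcal H}^2}
\newcommand{\deH}{\partial\HH}
\newcommand{\hg}{H_\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ioo}[2]{I_{(#1,#2)}}
\newcommand{\ioc}[2]{I_{(#1,#2]}}
\newcommand{\icc}[2]{I_{[#1,#2]}}
\newcommand{\CR}{[\,\cdot\,,\,\cdot\,,\,\cdot\,,\,\cdot\,]}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
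\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Riemann sums and maximal representations]{Riemann sums, positive crossratios and the geodesic current of a maximal representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Burger, Iozzi, Parreau and Pozzetti: the length function of a maximal framed representation over a valued real closed field is the intersection function of a geodesic current, which vanishes exactly when no trace has negative valuation. The current is a limit of explicit finite sums of Dirac masses. Its intersection numbers are computed with a sequence of rectangles whose crossratios grow linearly while the masses of their boundaries stay bounded. The argument applies to every positive crossratio on a surface of finite area, and shows that the current varies continuously with the crossratio.
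\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

\subsection*{Maximal framed representations and their lengths}
Fix a torsion-free lattice $\Gamma<\PSL(2,\bR)$, cocompact or not, with quotient surface $\Sigma=\Gamma\backslash\HH$. Bonahon \cite{Bon} expressed the hyperbolic length of closed geodesics as an intersection number with a geodesic current. Burger, Iozzi, Parreau and Pozzetti \cite{BIPP} did the same for maximal representations over real closed fields, which arise when real maximal representations degenerate. The purpose of this paper is to prove their theorem more simply.

Throughout, $\bF$ is a real closed field, $\bK=\bF(\sqrt{-1})$ is its algebraic closure, and $|z|=\sqrt{z\bar z}\in\bF$ for $z\in\bK$. We are given an \emph{order compatible valuation} $v\colon\bF\to\bR\cup\{\infty\}$. This means that $\|x\|:=e^{-v(x)}$ is multiplicative and subadditive, vanishes only at $0$, and satisfies $\|x\|\leq\|y\|$ when $|x|\leq|y|$. The Archimedean example $v=-\ln|\cdot|$ on $\bR$ is allowed. For $z\in\bK$ we put $\|z\|:=e^{-v(|z|)}$.

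List the eigenvalues of $g\in\Sp(2n,\bF)$ as $\lambda_1^{\pm1},\dots,\lambda_n^{\pm1}\in\bK$, with all $|\lambda_j|\geq1$. The \emph{length} of $g$ is
\[
L(g):=-2\sum_{j=1}^n v(|\lambda_j|)=2\sum_{j=1}^n\ln\|\lambda_j\|\,.
\]
Both $L(g)$ and $v(\tr g)$ depend only on the class of $g$ in $\PSp(2n,\bF)=\Sp(2n,\bF)/\{\pm\Id\}$. Write $\calL(\bF^{2n})$ for the set of Lagrangians, and $\hg\subset\deH$ for the set of points fixed by some hyperbolic element of $\Gamma$.

\begin{defn}[\cite{BIPP}]
A \emph{maximal framing} of $\rho\colon\Gamma\to\PSp(2n,\bF)$ is an equivariant map $\varphi\colon\hg\to\calL(\bF^{2n})$ under which every positively oriented triple becomes a maximal triple (see \S\ref{s.triples}). If one exists, $\rho$ is called \emph{maximal framed}.
\end{defn}

\begin{thm}[{\cite[Theorem~1.2]{BIPP}}]\label{thm:main}
For every maximal framed representation $\rho\colon\Gamma\to\PSp(2n,\bF)$ there is a geodesic current $\mu_\rho$ with
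\begin{equation}\label{e.main}
i(\mu_\rho,\delta_c)=L(\rho(\g))
\end{equation}
whenever $\g\in\Gamma$ represents a closed geodesic $c\subset\Sigma$. Moreover $\mu_\rho\neq0$ if and only if $v(\tr\rho(\g))<0$ for some $\g\in\Gamma$.
\end{thm}

The case of a closed surface and $\bF=\bR$ is due to Martone and Zhang \cite{MZ}.

\subsection*{Currents from positive crossratios}
Like \cite{BIPP} and \cite{MZ}, we pass through a crossratio. Given a non-empty $\Gamma$-invariant set $X\subset\deH$, let $X^{[4]}$ consist of its positively oriented quadruples. A \emph{positive crossratio} on $X$ is a $\Gamma$-invariant map $\CR\colon X^{[4]}\to[0,\infty)$ such that
\begin{equation}\label{e.axioms}
[a,b,c,d]=[c,d,a,b]\,,\qquad [a,b,c,e]+[a,c,d,e]=[a,b,d,e]
\end{equation}
for all positively oriented $(a,b,c,d)$, respectively $(a,b,c,d,e)$. It need not be continuous. The \emph{period} of a hyperbolic $\g\in\Gamma$, with repelling and attracting points $\g_-,\g_+\in X$, is
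\[
\per(\g):=[\g_-,x,\g x,\g_+]\,,
\]
where $x\in X$ and $(\g_-,x,\g_+)$ is positively oriented. If $\g_-,\g_+$ are not both in $X$, one takes instead the limit of $[s,x,\g x,t]$ as $s\to\g_-$ and $t\to\g_+$ in $X$. That this limit exists, and that the choice of $x$ is irrelevant, will come out of the proof.

\begin{thm}[{\cite[Theorem~1.6]{BIPP}}]\label{thm:cr}
Every positive crossratio on $X$ determines a geodesic current $\mu$ with $i(\mu,\delta_c)=\per(\g)$ whenever $\g\in\Gamma$ represents a closed geodesic $c$. The map $\CR\mapsto\mu$ is continuous from the topology of pointwise convergence to the weak-$*$ topology.
\end{thm}

For continuous crossratios on the whole boundary of a closed surface group, the existence of $\mu$ was observed by Hamenst\"adt, and a proof is in the appendix of \cite{MZ}. For closed surfaces and without continuity, Mart\'inez-Granado and Thurston \cite{MGT} recently gave a second proof of existence. They deduce it from their characterization of intersection functions by smoothing of crossings, whose proof builds a countably additive measure out of the periods alone.

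Our proof simplifies each of the three steps of \cite{BIPP}.

\begin{enumerate}
\item \emph{The current.} We take the limit of the Riemann sums of the crossratio. The single estimate \eqref{e.cauchy} gives existence and continuity, and invariance is visible from the formula. In \cite[\S\S4.1, 4.3]{BIPP} the current is built from upper and lower integrals and characterized by four equivalent regularity conditions, and continuity needs a further argument with specially placed rectangles.

\item \emph{The periods.} The crossratio and the measure of a rectangle can differ, because its boundary can carry mass. In \cite[\S\S3.3, 4.2]{BIPP} this is handled with approximations from both sides, a vanishing lemma for pencils of geodesics, and a choice of base points of small mass. We do not try to make the error small. We replace $\g$ by $\g^N$ and observe that the boundary stays in two translates of one compact set, see \eqref{e.boundary}. The error is therefore bounded, and we divide by $N$.

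\item \emph{The representation.} In \cite[\S7.1]{BIPP} the properties of an endomorphism valued crossratio and the Shilov hyperbolicity of $\rho(\g)$ are imported from \cite{BP}, the latter from the Collar Lemma. We obtain what is needed by evaluating a positive definite form on an eigenvector (Lemma~\ref{lem:eigen}).
\end{enumerate}

Several ingredients are borrowed. The use of the Riesz theorem, the inequalities \eqref{e.sandwich}, and the way a non-zero current yields a large trace come from \cite{BIPP}. The weights in our finite sums are analogous to those in the decomposition of circular metrics into splits \cite{BD,CF}, and their convergence is the classical argument for Riemann--Stieltjes sums. Dividing by $N$ is the usual device for stable lengths. The determinant formula for the crossratio of Lagrangians is found in \cite{Lab}, its periods over real closed fields are computed in \cite{BP}, and Lemma~\ref{lem:eigen}(2) is the easy half of Stein's criterion \cite{Stein}. Apart from the Riesz theorem, all of these are proved below in the form in which they are used.

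\subsection*{Structure of the paper}
Notation is fixed in \S\ref{sec:prelim}. Theorem~\ref{thm:cr} is proved in \S\ref{sec:current} and Theorem~\ref{thm:main} in \S\ref{sec:appl}. A reader interested only in Theorem~\ref{thm:main} can skip \S\ref{s.general}.

\section{On geodesic currents and rectangles}\label{sec:prelim}

This section collects the conventions and classical facts on which we rely.

\subsection{Geodesic currents}
For distinct $a,b\in\deH$, let $\ioo ab$ be the arc of points $x$ with $(a,x,b)$ positively oriented. The arcs $\ioc ab$ and $\icc ab$ include the indicated endpoints. Let $(\deH)^{(2)}$ be the locally compact space of pairs of distinct boundary points. A positive Radon measure $\mu$ on this space is a \emph{geodesic current} if it is invariant under $\Gamma$ and under the flip $(a,b)\mapsto(b,a)$. We write $\mu(f)$ for the integral of a continuous compactly supported function $f$. The maps $\mu\mapsto\mu(f)$ define the weak-$*$ topology.

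Let $\g$ represent the closed geodesic $c$, and let $x\in\ioo{\g_-}{\g_+}$. The Bonahon intersection of $\mu$ with the current $\delta_c$ of $c$ is\footnote{This is the formula used in \cite[\S4.2]{BIPP}, and it can be taken as a definition. Counting both directions of crossing doubles the right-hand side, which only requires halving the currents in the theorems.}
\begin{equation}\label{e.int}
i(\mu,\delta_c)=\mu\big(\ioo{\g_+}{\g_-}\times\ioc{x}{\g x}\big)\,.
\end{equation}
The set on the right is a fundamental domain for $\langle\g\rangle$ acting on $\ioo{\g_+}{\g_-}\times\ioo{\g_-}{\g_+}$.

The limit set of the lattice $\Gamma$ is all of $\deH$. This has two classical consequences \cite[\S5.3]{Beardon}: every non-empty $\Gamma$-invariant subset of $\deH$ is dense, and any two disjoint non-empty open arcs are joined by the axis of a hyperbolic element of $\Gamma$.

\subsection{Rectangles}\label{s.rect}
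Let $\CR$ be a positive crossratio on $X$. By a \emph{rectangle} we mean a set
\[
R=\ioc da\times\ioc bc\,,\qquad (a,b,c,d)\in X^{[4]}\,.
\]
Its closure in $(\deH)^{(2)}$ is compact. We call $a,b,c,d$ its \emph{vertices}, and set
\[
r(R):=[a,b,c,d]\,,\qquad p(R):=(a,c)\in R\,.
\]
By \eqref{e.axioms}, the function $r$ is flip-invariant and is additive when the second factor is cut at a point of $X$. It is therefore also additive when the first factor is cut.

\section{The geodesic current of a positive crossratio}\label{sec:current}

Here we prove Theorem~\ref{thm:cr}. A positive crossratio on $X$ is fixed throughout.

\subsection{Construction by Riemann sums}
A finite set $P\subset X$ with at least four points partitions the circle into arcs $\ioc ab$ between consecutive points. A product of two such arcs with disjoint closures is a rectangle, which we call a \emph{$P$-cell}. Define
\[
\nu_P:=\sum_{C\text{ a $P$-cell}}r(C)\,\delta_{p(C)}\,.
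\]
A rectangle with vertices in $P$ is the disjoint union of the $P$-cells that it meets. Hence, by additivity,
\begin{equation}\label{e.exact}
\nu_P(R)=r(R)\qquad\text{if the vertices of $R$ lie in $P$.}
\end{equation}
We order the sets $P$ by inclusion and take limits along this directed set.

\begin{prop}\label{prop:current}
The measures $\nu_P$ converge weak-$*$ to a geodesic current $\mu$, which depends continuously on the crossratio. Every rectangle $R$, with interior $\mathring R$ and closure $\overline R$, satisfies
\begin{equation}\label{e.sandwich}
\mu(\mathring R)\leq r(R)\leq\mu(\overline R)\,.
\end{equation}
\end{prop}

\begin{proof}
Let $f$ be continuous with compact support in $(\deH)^{(2)}$. Since $X$ is dense, there is a set $P_0$ whose cells cover $\supp f$. Let $M$ be the total mass of $\nu_{P_0}$. Given $\epsilon>0$, choose $P\supset P_0$ so fine that $f$ varies by at most $\epsilon$ on each $P$-cell. If $Q\supset P$, then by \eqref{e.exact} both $\nu_Q$ and $\nu_P$ give mass $r(C)$ to each $P$-cell $C$. The two integrals of $f$ over $C$ thus differ by at most $\epsilon\,r(C)$. Summing over the $P$-cells contained in $P_0$-cells, we get
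\begin{equation}\label{e.cauchy}
|\nu_Q(f)-\nu_P(f)|\leq\epsilon M\qquad\text{for all }Q\supset P\,.
\end{equation}
So $\mu(f):=\lim_Q\nu_Q(f)$ exists. It is a positive linear functional of $f$, hence a Radon measure by the Riesz theorem. Each $\nu_Q$ is flip-invariant and $\g_*\nu_Q=\nu_{\g Q}$ for $\g\in\Gamma$, so $\mu$ is a geodesic current.

The sets $P_0$ and $P$ were chosen independently of the crossratio, and $\nu_P(f)$ and $M$ are finite linear combinations of its values. By \eqref{e.cauchy}, $\mu(f)$ is then a locally uniform limit of continuous functions of the crossratio, and so it is continuous.

Finally, \eqref{e.exact} gives $\mu(f)\leq r(R)$ if $f\leq\chi_{\mathring R}$, and $\mu(f)\geq r(R)$ if $f\geq\chi_{\overline R}$. Taking the supremum, respectively the infimum, over such $f$ proves \eqref{e.sandwich}.
\end{proof}

\subsection{Periods and intersections}\label{s.periods}
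Let $\g\in\Gamma$ represent the closed geodesic $c$, and fix $x\in X\cap\ioo{\g_-}{\g_+}$.

\begin{prop}\label{prop:period}
If $\g_-,\g_+\in X$, then $\per(\g)=i(\mu,\delta_c)$.
\end{prop}

\begin{proof}
For $N\geq1$ put $U_N:=\ioo{\g_+}{\g_-}\times\ioo{x}{\g^Nx}$. Additivity and invariance give $[\g_-,x,\g^Nx,\g_+]=N\per(\g)$, so by \eqref{e.sandwich}
\begin{equation}\label{e.between}
\mu(U_N)\leq N\per(\g)\leq\mu(\overline{U_N})\,.
\end{equation}
By \eqref{e.int}, the number $N\,i(\mu,\delta_c)=\mu(\ioo{\g_+}{\g_-}\times\ioc{x}{\g^Nx})$ lies between the same bounds. Now consider the compact subset
\[
Z:=\big(\{\g_+\}\times\icc{\g_-}{x}\big)\cup\big(\icc{\g_+}{\g_-}\times\{x\}\big)\cup\big(\{\g_-\}\times\icc{x}{\g_+}\big)
\]
of $(\deH)^{(2)}$. It contains the two sides $\icc{\g_+}{\g_-}\times\{x\}$ and $\{\g_-\}\times\icc{x}{\g^Nx}$ of $U_N$. Its translate $\g^NZ$ contains the other two, $\icc{\g_+}{\g_-}\times\{\g^Nx\}$ and $\{\g_+\}\times\icc{x}{\g^Nx}$. Thus
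\begin{equation}\label{e.boundary}
\overline{U_N}\smallsetminus U_N\subset Z\cup\g^NZ\,,
\end{equation}
and $N\,|\per(\g)-i(\mu,\delta_c)|\leq2\mu(Z)<\infty$ for every $N$.
\end{proof}

\subsection{Fixed points outside $X$ and Theorem~\ref{thm:cr}}\label{s.general}
We now drop the assumption $\g_\pm\in X$. It was used only to define $\per(\g)$ and to obtain \eqref{e.between}, so these are the two points to check.

Put $J:=\icc{x}{\g x}$. The sets $\g^{2k}(\{\g_-\}\times J)$, $k\geq1$, are disjoint, have equal measure and lie in $Z$, so they are null. The same holds for the sets $\g^{-2k}(\{\g_+\}\times J)$. (This is the standard argument for pencils, compare \cite[Lemma~4.9]{BIPP}.) Let $V_\pm$ be small closed arcs around $\g_\pm$. For $s,s'\in V_-\cap X$ and $t,t'\in V_+\cap X$, additivity and \eqref{e.sandwich} give
\[
\big|[s,x,\g x,t]-[s',x,\g x,t']\big|\leq\mu(V_-\times J)+\mu(V_+\times J)\,.
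\]
As the arcs shrink, the right-hand side tends to $\mu(\{\g_-,\g_+\}\times J)=0$. Hence the limit defining $\per(\g)$ exists. It follows that, as $(s,t)\to(\g_-,\g_+)$,
\[
[s,x,\g^Nx,t]=\sum_{k=0}^{N-1}[\g^{-k}s,x,\g x,\g^{-k}t]\longrightarrow N\per(\g)\,.
\]
Let $s$ and $t$ converge monotonically from inside $\ioo{\g_-}{\g_+}$. The interiors of the rectangles $\ioc ts\times\ioc{x}{\g^Nx}$ then contain $U_N$, and their closures decrease to $\overline{U_N}$. So \eqref{e.sandwich} yields \eqref{e.between}, and the rest of the proof of Proposition~\ref{prop:period} applies unchanged. Together with Proposition~\ref{prop:current}, this proves Theorem~\ref{thm:cr}.\qed

\section{Application to maximal framed representations}\label{sec:appl}

We deduce Theorem~\ref{thm:main} from Propositions~\ref{prop:current} and~\ref{prop:period}. The length formula is proved in \S\ref{s.length} and the trace criterion in \S\ref{s.traces}.

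\subsection{Maximal triples}\label{s.triples}
Let $\langle\cdot,\cdot\rangle$ be the symplectic form on $\bF^{2n}$. A triple $(\ell_1,\ell_2,\ell_3)$ of pairwise transverse Lagrangians is \emph{maximal} if its Maslov index is $n$. Explicitly, $\langle u_3,u_1\rangle>0$ whenever $u_1\in\ell_1$, $u_3\in\ell_3$ and $0\neq u_1+u_3\in\ell_2$.\footnote{To pass to the opposite sign convention, transport $\rho$ and $\varphi$ by $\diag(\Id,-\Id)$. This changes neither lengths nor traces.}

Given transverse Lagrangians $\ell_0$ and $\ell_\infty$, choose bases $(e_j)$ of $\ell_\infty$ and $(f_j)$ of $\ell_0$ with $\langle e_j,f_k\rangle=\delta_{jk}$. In the basis $(e_1,\dots,e_n,f_1,\dots,f_n)$, every Lagrangian transverse to $\ell_\infty$ is the column span $\ell_Y$ of $\binom{Y}{\Id}$ for a unique symmetric matrix $Y$. For the decomposition $\binom{Y'w}{w}=\binom{Yw}{w}+\binom{(Y'-Y)w}{0}$ we have $\langle u_3,u_1\rangle={}^tw(Y'-Y)w$. Hence
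\begin{equation}\label{e.max}
(\ell_Y,\ell_{Y'},\ell_\infty)\text{ is maximal}\iff Y\ll Y'\,,
\end{equation}
where $Y\ll Y'$ means that $Y'-Y$ is positive definite.

\begin{lem}\label{lem:eigen}
Let $0\ll Y\ll Y'$ be symmetric matrices over $\bF$.
\begin{enumerate}
\item We have $\det Y'/\det Y>1$.
\item If $Y'=AY\,{}^t\!A$ for a matrix $A$ over $\bF$, then every eigenvalue $\lambda\in\bK$ of $A$ satisfies $|\lambda|>1$.
\end{enumerate}
\end{lem}

\begin{proof}
For $0\neq w\in\bK^n$, the quotient ${}^t\bar wY'w/{}^t\bar wYw$ lies in $\bF$ and exceeds $1$. It equals $\lambda$ if $Y^{-1}Y'w=\lambda w$, which gives (1). In the situation of (2), it equals $|\lambda|^2$ if ${}^t\!Aw=\lambda w$.
\end{proof}

\subsection{The current $\mu_\rho$ and the length formula}\label{s.length}
Let $\varphi$ be a maximal framing of $\rho$. Choose a basis $(u^x_j)$ of $\varphi(x)$ for each $x\in\hg$. Distinct points have transverse images, so
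\[
D(x,y):=\ln\big\|\det\big(\langle u^x_j,u^y_k\rangle\big)_{j,k}\big\|
\]
is a real valued symmetric function of $x\neq y$. For $(a,b,c,d)\in\hg^{[4]}$ define
\[
[a,b,c,d]_\rho:=D(a,c)+D(b,d)-D(a,b)-D(c,d)\,.
\]
Changing the basis of $\varphi(x)$ adds a constant to $D(x,\cdot)$, and this constant cancels. So $\CR_\rho$ does not depend on the bases, and is therefore $\Gamma$-invariant. The identities \eqref{e.axioms} hold by symmetry of $D$ and cancellation.

Take the coordinates of \S\ref{s.triples} with $\varphi(a)=\ell_0$ and $\varphi(d)=\ell_\infty$, and write $\varphi(b)=\ell_Y$, $\varphi(c)=\ell_{Y'}$. Applying \eqref{e.max} to $(a,b,d)$ and $(b,c,d)$ gives $0\ll Y\ll Y'$. Use the basis $(e_j)$ for $\ell_\infty$ and the column bases for the other three Lagrangians. Then $D(b,d)=D(c,d)=0$, and
\begin{equation}\label{e.det}
[a,b,c,d]_\rho=\ln\|\det Y'/\det Y\|\,.
\end{equation}
This is non-negative by Lemma~\ref{lem:eigen}(1). Thus $\CR_\rho$ is a positive crossratio on $\hg$, and we let $\mu_\rho$ be its current.

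Now let $\g$ be hyperbolic, and apply this to the quadruple $(\g_-,x,\g x,\g_+)$. A lift of $\rho(\g)$ to $\Sp(2n,\bF)$ preserves $\ell_\infty$ and $\ell_0$, so it has the form $\diag(A,{}^t\!A^{-1})$. It sends $\ell_Y$ to $\ell_{Y'}$, so $Y'=AY\,{}^t\!A$. By Lemma~\ref{lem:eigen}(2), the eigenvalues of $A$ are precisely the $\lambda_1,\dots,\lambda_n$ in the definition of $L(\rho(\g))$, and all $|\lambda_j|>1$. Hence \eqref{e.det} reads
\[
\per(\g)=2\ln\|\det A\|=L(\rho(\g))\,,
\]
and Proposition~\ref{prop:period} gives \eqref{e.main}.

\subsection{Traces and Theorem~\ref{thm:main}}\label{s.traces}
We first note that
\begin{equation}\label{e.zero}
\mu_\rho=0\iff L(\rho(\g))=0\text{ for all hyperbolic }\g\in\Gamma\,.
\end{equation}
One direction is \eqref{e.main}. For the other, suppose $(a,b)\in\supp\mu_\rho$, and choose $\g$ with $\g_-\in\ioo ab$ and $\g_+\in\ioo ba$. The neighbourhood $\ioo{\g_+}{\g_-}\times\ioo{\g_-}{\g_+}$ of $(a,b)$ has positive measure. So does its fundamental domain in \eqref{e.int}, and thus $L(\rho(\g))>0$.

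\smallskip
\emph{The Archimedean case $\|2\|>1$.} Here both conditions in the criterion always hold. The identity has trace of norm $\|2n\|>1$. Given $t>1$ in $\bF$, take a power $m$ of $2$ with $\|m\|>\|(t-1)^{-1}\|$. Then $t^m\geq1+m(t-1)>2$, so $\|t\|>1$. Applied to the numbers $|\lambda_j|>1$ of \S\ref{s.length}, this shows that $L(\rho(\g))>0$ for hyperbolic $\g$. Hence $\mu_\rho\neq0$.

\smallskip
\emph{The non-Archimedean case $\|2\|=1$.} From $|z+w|\leq2\max(|z|,|w|)$ we see that $\|\cdot\|$ is ultrametric on $\bK$, and from $1\leq m\leq2^m$ that positive integers have norm $1$. So $\calO:=\{z\in\bK:\|z\|\leq1\}$ is a ring containing $\bQ$. For $g\in\Sp(2n,\bF)$ the following are equivalent:
\begin{enumerate}
\item[(a)] $L(g)=0$, that is, all eigenvalues of $g$ lie in $\calO$;
\item[(b)] $\tr g^k\in\calO$ for all $k\geq1$;
\item[(c)] the characteristic polynomial of $g$ has coefficients in $\calO$.
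\end{enumerate}
Indeed (a) clearly implies (b), and (b) implies (c) by Newton's identities. Under (c), an eigenvalue with $\|\lambda\|>1$ would satisfy $\|\lambda\|^{2n}\leq\|\lambda\|^{2n-1}$, which is absurd.

If all traces of $\rho$ lie in $\calO$, then all lengths vanish, and $\mu_\rho=0$ by \eqref{e.zero}. Conversely, assume $\mu_\rho=0$. The images of hyperbolic elements then satisfy (a)--(c), and in particular have trace in $\calO$. It remains to treat an arbitrary $\g\in\Gamma$, possibly parabolic.

Pick a hyperbolic $\eta\in\Gamma$. Lifting to $\SL(2,\bR)$ and diagonalizing $\eta$, we have $\tr(\g\eta^k)=\alpha\tau^k+\beta\tau^{-k}$ with $\tau>1$. Here $\alpha+\beta=\tr\g\neq0$, as $\Gamma$ is torsion-free. After replacing $\eta$ by $\eta^{-1}$ if necessary, $\g\eta^k$ is therefore hyperbolic for all large $k$. Let $g,h\in\Sp(2n,\bF)$ lift $\rho(\g),\rho(\eta)$, so that $t_k:=\tr(gh^k)\in\calO$ for all large $k$. Since $h$ satisfies (c) and $\det h=1$, the Cayley--Hamilton theorem expresses each $t_k$ as an $\calO$-linear combination of $t_{k+1},\dots,t_{k+2n}$. By descending induction $\tr g=t_0\in\calO$, that is, $v(\tr\rho(\g))\geq0$. This completes the proof of Theorem~\ref{thm:main}.\qed

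\begin{remark}
The crossratio $\CR_\rho$ agrees with the one in \cite[\S7.1]{BIPP}, and by \cite[Proposition~4.3]{BIPP} only one Radon measure satisfies \eqref{e.sandwich}. The currents obtained here are therefore those of \cite{BIPP}, and the results of that paper on multicurves and trees apply to them. This identification is not used above.
\end{remark}

\end{document}
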